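\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varepsilon}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\expe}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\beg{document}

\title[Almost disjointness preservers and injectivity]
{Almost disjointness preservers\\ and injective Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range spaces for which disjointness preservation is stable
for every domain. Positive almost disjointness preserving operators into a
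Banach lattice $F$ are always close to lattice homomorphisms into $F^{**}$ if
and only if $F^{**}$ is an injective Banach lattice, and the error is then
linear. In particular, a dual Banach lattice is stable in this sense exactly
when it is injective. Without positivity, the stable range spaces are those
lattice isomorphic to AM-spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

An operator $T:E\to F$ between Banach lattices is \emph{disjointness
preserving} (\emph{DP}) if it maps disjoint vectors to disjoint vectors. The
positive DP operators are the lattice homomorphisms. Following Oikhberg and
Tradacete \cite{OT}, we call $T$ \emph{$\vr$-DP} if
$$
\big\||Tx|\wedge|Ty|\big\|\le\vr\max\{\|x\|,\|y\|\}
\qquad\text{whenever } x\perp y .
$$
The question raised in \cite{OT} is when such an operator has to be close to
a DP one.

For operators between $C(K)$ spaces this was settled by Dolinar \cite{Do},
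with sharp bounds due to Araujo and Font \cite{AF}. Band preserving operators
are treated in \cite{OT2}. In \cite{OT}, approximation is established for
several sequence spaces as domains, and is shown to fail for positive
operators from $\ell_p$ to $\ell_q$ when $p<q<\infty$. Two kinds of range
spaces admit many domains there. A $\sigma$-Dedekind complete $C(K)$ space
admits every domain ordered by an unconditional basis. For positive
operators, $L_1(\mu)$ admits $\ell_1$, with an error of order $\sqrt\vr$, and
every domain ordered by a shrinking unconditional basis.

We identify all the range spaces that admit \emph{every} domain. The answer
is a classical family, defined by a property of a quite different kind. A
Banach lattice $F$ is \emph{$\lambda$-injective} if every positive operator
$T$ from a closed sublattice of a Banach lattice $Y$ into $F$ has a positive
extension to $Y$ of norm at most $\lambda\|T\|$. It is \emph{injective} if
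this holds for some $\lambda$. The spaces $L_1(\mu)$, the Dedekind complete
$C(K)$ spaces, and their $\ell_\infty$-sums are $1$-injective \cite{Lotz}.
The isometric theory was developed by Cartwright \cite{Ca} and Haydon
\cite{Ha}; for isomorphic results see \cite{LT, Ma}.

\begin{theorem}\label{t:main}
For a Banach lattice $F$, the following are equivalent.
\begin{enumerate}
\item $F^{**}$ is injective.
\item There is a constant $c$ such that, for every Banach lattice $E$ and
every positive $\vr$-DP operator $T:E\to F$, some lattice homomorphism
$S:E\to F^{**}$ satisfies $0\le S\le T$ and $\|T-S\|\le c\vr$.
\item For every Banach lattice $E$ and every $\eta>0$ there is $\vr>0$ such
that each positive $\vr$-DP contraction $E\to F$ is within $\eta$ of a DP
operator $E\to F^{**}$.
\item There is $\vr\in(0,1]$ such that each positive $\vr$-DP contraction
from a finite dimensional Banach lattice into $F$ is within $1/10$ of a DP
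operator into $F^{**}$.
\end{enumerate}
If $F^{**}$ is $\lambda$-injective, (2) holds with $c=8\lambda$. If (4)
holds, $F^{**}$ is $\exp(A\vr^{-A})$-injective, where $A$ is a universal
constant. If there is a positive projection from $F^{**}$ onto $F$, then
$F^{**}$ can be replaced by $F$ in all four conditions.
\end{theorem}

The last assertion covers dual Banach lattices, KB-spaces, and K\"othe
function spaces with the Fatou property. In general the bidual is needed
(Remark \ref{r:bidual}). The theorem contains a dichotomy: either the error
is linear in $\vr$ for all domains, or some domain admits no estimate at all.
It also has dimension-free content. By \cite{LT}, a finite dimensional
$\lambda$-injective lattice is lattice isomorphic to an $\ell_\infty$-sum of
spaces $\ell_1^k$, with a constant depending only on $\lambda$. So a finite
dimensional lattice satisfying (4) has this form, up to a constant depending
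only on $\vr$.

Without positivity the class is smaller.

\begin{theorem}\label{t:AM}
For a Banach lattice $F$, the following are equivalent.
\begin{enumerate}
\item $F$ is lattice isomorphic to an AM-space.
\item There is a constant $c$ such that every $\vr$-DP operator from any
Banach lattice into $F$ is within $c\vr$ of a DP operator into $F^{**}$.
\item Condition (3) of Theorem \ref{t:main} holds with the word ``positive''
removed.
\end{enumerate}
\end{theorem}

The main work lies in the implication $(4)\Rightarrow(1)$ of Theorem
\ref{t:main}. Stability allows one to cut $F^{**}$ into \emph{two} bands
adapted to given data. To extend an operator we need arbitrarily many bands,
and repeated cutting loses a constant at every step. We get around this with
a random construction that needs only five cuts, however many bands are
produced.

Section \ref{s:basics} lists the known results that we use. In Section
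\ref{s:inj} we approximate positive operators with injective range. Section
\ref{s:sep} derives a separation property from stability, Section
\ref{s:blocks} contains the random construction, and Section \ref{s:ext}
completes the proof of Theorem \ref{t:main}. Theorem \ref{t:AM} and the
counterexamples are in Section \ref{s:counter}. We do not attempt to
classify individual stable pairs $(E,F)$.

Scalars are real, and $\ball(E)$ is the closed unit ball of $E$. Our
references for Banach lattices are \cite{AB, MN}.

\section{Basic facts}\label{s:basics}

For $\varphi\in F^*_+$, let $L_\varphi$ be the AL-space obtained by
completing $F$ in the seminorm $\varphi(|x|)$. We regard $F$, isometrically,
as a sublattice of
$$
\LL(F)=\Big(\bigoplus_{\varphi\in\ball(F^*)_+}L_\varphi\Big)_\infty .
$$
If $F$ is $\lambda$-injective, there is a positive projection
$P:\LL(F)\to F$ with $\|P\|\le\lambda$. Then $F$ is Dedekind complete, since
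$P$ takes suprema computed in $\LL(F)$ of subsets of $F$ to their suprema in
$F$. If $h$ is an operator on $\LL(F)$ with $0\le h\le I$, then
$\tilde h=Ph|_F$ satisfies $0\le\tilde h\le I$. Thus $\tilde h$ lies in the
center of $F$, which is isometrically a $C(K)$ space.

We quote three theorems.

\smallskip\noindent
\textbf{(A)} (Lotz \cite{Lotz}.) Every AL-space is $1$-injective.

\smallskip\noindent
\textbf{(B)} (Local reflexivity for lattices, due to Conroy and Moore; see
\cite{Be}.) If $D$ is a finite dimensional sublattice of $F^{**}$, there is
a net of injective lattice homomorphisms $J_\alpha:D\to F$ with
$\|J_\alpha\|,\|J_\alpha^{-1}\|\le2$ and $J_\alpha d\to d$ weak$^*$ for all
$d\in D$.

\smallskip\noindent
\textbf{(C)} The order continuous functionals on $F^{**}$ separate points.
Hence $F^{**}$ can be represented as a K\"othe function space with the Fatou
property over a decomposable measure $\mu$, and $F^*$ is contained in its
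K\"othe dual \cite[\S369]{Fr}. By Lozanovskii's theorem \cite{Lz}, every
probability density $y\in L_1(\mu)$ factors as $y=f\psi$, where $f$ and
$\psi$ are positive elements of the unit balls of $F^{**}$ and of its K\"othe
dual.

\smallskip
The next inequality is \cite[Lemma 3.1]{OT} with a smaller constant.

\begin{lemma}\label{l:max}
If $b_1,\dots,b_n\ge0$ and $A$ is a uniformly random subset of
$\{1,\dots,n\}$, then
$\sum_i b_i-\max_i b_i\le
4\,\expe\min\{\sum_{i\in A}b_i,\sum_{i\notin A}b_i\}$.
\end{lemma}

\begin{proof}
Let $s=\sum b_i$ and $b=\max b_i$. The minimum equals
$(s-|\sum\pm b_i|)/2$, with independent random signs, and
$\expe|\sum\pm b_i|\le\sqrt{bs}\le(b+s)/2$.
\end{proof}

\section{Positive operators into injective lattices}\label{s:inj}

\begin{theorem}\label{t:inj}
Suppose $F$ is $\lambda$-injective, $E$ is a Banach lattice, and $T:E\to F$
is positive and $\vr$-DP. Then there is a lattice homomorphism $S:E\to F$
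with $0\le S\le T$ and $\|T-S\|\le8\lambda\vr$.
\end{theorem}

We first solve a convex relaxation of the problem in $L_1$. The idea of
optimizing over partitions of unity comes from Dor \cite{Dor}, and is also
used in \cite[Section 7]{OT}.

\begin{lemma}\label{l:L1}
Let $T:E\to L_1(\mu)$ be positive and $\vr$-DP, with $\mu$ decomposable.
There is an operator $R$ with $0\le R\le T$ and $\|T-R\|\le4\vr$ such that,
for any disjoint $x,y\in E_+$, some $h\in L_\infty(\mu)$ satisfies
\begin{equation}\label{eq:relaxed}
0\le h\le1,\qquad Rx\le hTx,\qquad Ry\le(1-h)Ty .
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the AL-space obtained from $E$ and the seminorm $\|T|x|\|$, with
canonical map $j:E\to L$. Then $T=\tilde Tj$ for a positive contraction
$\tilde T$. If $x\in\ball(E)_+$ and $Q$ is a band projection on $L$, then
\begin{equation}\label{eq:two}
\|\tilde TQjx\wedge\tilde TQ^\perp jx\|\le\vr .
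\end{equation}
Indeed, choose $x_n\in[0,x]$ with $jx_n\to Qjx$. The vectors $(2x_n-x)^+$ and
$(2x_n-x)^-$ are disjoint, lie in $[0,x]$, and their images under $j$ tend to
$Qjx$ and $Q^\perp jx$.

Let $\pi=(Q_i)$ be a finite partition of the identity of $L$ into band
projections. The tuples $(h_i)$ in $L_\infty(\mu)_+$ with $\sum h_i=1$ form a
weak$^*$ compact convex set. For each $x\in\ball(E)_+$, Lemma \ref{l:max} and
\eqref{eq:two} give
$$
\min_{(h_i)}\int\sum_i(1-h_i)\tilde TQ_ijx\,d\mu
=\Big\|\sum_i\tilde TQ_ijx-\bigvee_i\tilde TQ_ijx\Big\|\le4\vr .
$$
The integral is affine in both $(h_i)$ and $x$. By the minimax theorem, a
single tuple works for all $x$. So $R_\pi=\sum h_i\tilde TQ_ij$ satisfies
$0\le R_\pi\le T$ and $\|T-R_\pi\|\le4\vr$.

Order intervals of $L_1(\mu)$ are weakly compact. Let $R$ be the weak
operator limit of $R_\pi$ along an ultrafilter containing the tails of the
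directed set of partitions. Given disjoint $x,y\ge0$, let $Q$ be the band
projection determined by $jx$. If $\pi$ refines $\{Q,Q^\perp\}$, then $R_\pi$
satisfies \eqref{eq:relaxed} with $h=\sum_{Q_i\le Q}h_i$. The weak$^*$ limit
of these functions works for $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inj}]
Each coordinate of $T:E\to\LL(F)$ is $\vr$-DP. Apply Lemma \ref{l:L1} in
every coordinate to obtain $R:E\to\LL(F)$, and let $R'=PR$. Then
$0\le R'\le T$ and $\|T-R'\|\le4\lambda\vr$. In the lattice of regular
operators from $E$ to $F$, put $S=(2R'-T)^+$. We have $0\le S\le T$ and
$T-S\le2(T-R')$, so $\|T-S\|\le8\lambda\vr$.

If $x,y\in E_+$ are disjoint, \eqref{eq:relaxed} provides a central operator
$\tilde h$ on $F$ with
$$
(2R'x-Tx)^+\le(2\tilde h-I)^+Tx,\qquad
(2R'y-Ty)^+\le(2\tilde h-I)^-Ty .
$$
Hence the two left hand sides are disjoint. Since
$Sx=\sup_{0\le x'\le x}(2R'x'-Tx')^+$, and likewise for $y$, it follows that
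$Sx\wedge Sy=0$.
\end{proof}

\section{Separation of convex sets}\label{s:sep}

Let $(\Omega,\nu)$ be a probability space and $N$ a lattice norm on
$L_\infty(\nu)$. For $k\in L_1(\nu)$ put
$N^*(k)=\sup\{\int|kg|\,d\nu:N(g)\le1\}$. For a set $D$ we write
$N(D)=N(\one_D)$ and $N^*(D)=N^*(\one_D)$. We call $N$ \emph{normalized} if
$$
\|g\|_1\le N(g)\le\|g\|_\infty
\quad\text{and}\quad
N(g)=\sup\Big\{\int|kg|\,d\nu:N^*(k)\le1\Big\}
$$
for all $g$. In this case $N^*(\Omega)\le1$ and $\|k\|_1\le N^*(k)$.

We say that $N$ \emph{separates with constant $b$} if the following holds.
Whenever $X_1,X_2\subset L_\infty(\nu)_+$ are convex and
$N(x_1\wedge x_2)\le1$ for all $x_1\in X_1$, $x_2\in X_2$, there is a
measurable partition $\Omega=\Omega_1\cup\Omega_2$ such that
$N(x\one_{\Omega_i})\le b$ for $x\in X_i$, $i=1,2$.

\begin{proposition}\label{p:sep}
Suppose $F$ satisfies condition (4) of Theorem \ref{t:main}. Let $y=f\psi$ be
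as in (C), let $\Omega=\{y>0\}$ and $d\nu=y\,d\mu$, and put
$N(g)=\|gf\|_{F^{**}}$. Then $N$ is normalized, and separates with constant
$3/\vr$. Moreover, $N^*(\varphi/\psi)\le1$ for $\varphi\in\ball(F^*)_+$.
\end{proposition}

\begin{proof}
We have $\int|g|\,d\nu=\int\psi f|g|\,d\mu\le N(g)\le\|g\|_\infty$. Also,
$N(g)$ is the supremum of $\int(\varphi/\psi)|g|\,d\nu$ over
$\varphi\in\ball(F^*)_+$. It remains to prove separation.

Let $b=3/\vr$. We may assume that $X_1$ and $X_2$ contain $0$. Define lattice
seminorms
$$
p_i(g)=\inf\{t>0:|g|\le t(x+z)\text{ for some }x\in X_i,\ z\ge0,\ N(z)\le1\},
$$
and norms $\tilde p_i=\max\{p_i,N/b\}\le N$. If $g,g'\ge0$ and
$p_1(g),p_2(g')\le1$, then $N(g\wedge g')\le3$.

Let $D$ be the space of simple functions over a finite subalgebra, identified
with the sublattice $Df$ of $F^{**}$, and let $J=J_\alpha$ be as in (B). Put
$E=(D,\tilde p_1)\oplus_\infty(D,\tilde p_2)$ and $U(g_1,g_2)=J(g_1+g_2)$.
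Then $\|U\|\le4b$. If $(g_1,g_2)$ and $(g_1',g_2')$ are disjoint and
positive, then
$$
(g_1+g_2)\wedge(g_1'+g_2')\le g_1\wedge g_2'+g_1'\wedge g_2 .
$$
So $U$ is $12$-DP, and $U/(4b)$ is a positive $\vr$-DP contraction. Thus
there is a DP operator $S:E\to F^{**}$ with $\|U-S\|\le2b/5$. The sets
$S(D\oplus0)$ and $S(0\oplus D)$ are disjoint. If $Q$ is the projection onto
the band generated by the second one, then
$$
\|QJg\|\le\tfrac25b\,\tilde p_1(g),\qquad
\|Q^\perp Jg\|\le\tfrac25b\,\tilde p_2(g)\qquad(g\in D).
$$
Take a pointwise weak$^*$ cluster point of the operators $QJ$ as $\alpha$
varies. It lies between $0$ and the inclusion, so it has the form
$g\mapsto hgf$ with $0\le h\le1$. Consequently,
\begin{equation}\label{eq:h}
N(hg)\le\tfrac25b\,\tilde p_1(g),\qquad
N((1-h)g)\le\tfrac25b\,\tilde p_2(g)
\end{equation}
for $g\in D$. Now let the subalgebra increase, and take a weak$^*$ cluster
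point of these functions in $L_\infty(\nu)$. It satisfies \eqref{eq:h} for
all simple $g$, hence for all $g\in L_\infty(\nu)$.

Let $\Omega_1=\{h\ge1/2\}$ and $\Omega_2=\{h<1/2\}$. If $g$ is supported in
$\Omega_i$, then $N(g)\le\frac45\max\{bp_i(g),N(g)\}$, so $N(g)\le bp_i(g)$.
\end{proof}

From here through Proposition \ref{p:partition}, $C\ge2$ is an integer, and
$N$ is a normalized norm which separates with constant $C/2$. If $A$ is a
family of sets, $\one_A$ denotes the indicator of its union. We record three
consequences of separation.

\begin{lemma}\label{l:product}
Let $f\ge0$ and let $\mathcal U,\mathcal V\subset L_\infty(\nu)_+$. Suppose
that $N(f)\le M$ and that $N(fuv)\le\gamma$ for all $u\in\mathcal U$,
$v\in\mathcal V$. For every $a>0$ there is a partition
$\Omega=\Omega_1\cup\Omega_2$ such that
$$
N(fu\one_{\Omega_1})\le Ca\sqrt{M\gamma}\quad(u\in\mathcal U),\qquad
N(fv\one_{\Omega_2})\le Ca^{-1}\sqrt{M\gamma}\quad(v\in\mathcal V).
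$$
\end{lemma}

\begin{proof}
The hypothesis passes to the convex hulls of $\mathcal U$ and $\mathcal V$.
For $u$ and $v$ in these hulls,
$$
N(a^{-1}fu\wedge afv)\le N\big(\sqrt{f\cdot fuv}\big)
\le\sqrt{N(f)N(fuv)}\le\sqrt{M\gamma}.
$$
Rescale and apply separation.
\end{proof}

\begin{lemma}\label{l:prune}
Let $\cP$ be a finite disjoint family of sets, and let $\theta_W>0$ for
$W\in\cP$. There is a set $\Omega^*\subset\bigcup\cP$ such that
$N(W\setminus\Omega^*)\le C\theta_W$ for all $W\in\cP$, and
$$
N(g)\le C\max\Big\{N(g\one_A):A\subset\cP,\ \sum_{W\in A}\theta_W\le1\Big\}
$$
for every $g$ supported in $\Omega^*$.
\end{lemma}

\begin{proof}
Denote the maximum by $p(g)$. For $k\ge0$ with $N^*(k)\le1$, let $A(k)$
consist of those $W$ for which $\int_Wk\,d\nu\ge\theta_W$. Then
$\sum_{W\in A(k)}\theta_W\le1$. Put
$$
q(g)=\sup_k\int k|g|(1-\one_{A(k)})\,d\nu .
$$
We have $N\le p+q$ and $q(\one_W)\le\theta_W$. Apply separation to
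$\{g\ge0:p(g)\le\frac12\}$ and $\{g\ge0:q(g)\le\frac12\}$. This gives
$N(g\one_{\Omega_1})\le Cp(g)$ and $N(g\one_{\Omega_2})\le Cq(g)$ for all
$g$. Take $\Omega^*=\Omega_1\cap\bigcup\cP$.
\end{proof}

\begin{lemma}\label{l:decomp}
Let $\cQ$ be a finite partition of a measurable set $\Omega_0$. There are a
finite disjoint family $\cP$ of non-null sets, each contained in a member of
$\cQ$, and a set $\Omega^*\subset\bigcup\cP$ with
$\nu(\Omega_0\setminus\Omega^*)\le1/16$, with the following property. Every
$k$ with $0\le k\le\one_{\Omega^*}$ can be written as
$$
k=\sum_Ak_A,\qquad 0\le k_A\le\one_A,\qquad\sum_AN^*(k_A)\le CN^*(k),
$$
where $A$ runs over the subfamilies of $\cP$ with $\sum_{W\in A}N(W)\le64C$.
\end{lemma}

\begin{proof}
The ratio $\nu(W)/N(W)$ is at most $1$. By nearly maximizing it, we find
inside any non-null set a non-null set $W$ such that
\begin{equation}\label{eq:homog}
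\nu(W')/\nu(W)\le2N(W')/N(W)\qquad(W'\subset W).
\end{equation}
By exhaustion, there is a finite disjoint family $\cP$ of such sets,
subordinate to $\cQ$, which covers $\Omega_0$ up to measure $1/32$. Apply
Lemma \ref{l:prune} with $\theta_W=N(W)/(64C)$. By \eqref{eq:homog},
$\nu(W\setminus\Omega^*)\le\nu(W)/32$, so
$\nu(\Omega_0\setminus\Omega^*)\le1/16$.

Consider the set of all sums $\sum_Ak_A$, where $k_A\ge0$ is supported in
$\bigcup A$ and $\sum_AN^*(k_A)\le CN^*(k)$. It is convex, and solid in
$L_1(\nu)_+$. The supremum of $g\in L_\infty(\nu)$ over this set is
$CN^*(k)\max_AN(g^+\one_A)$, which is at least $\int kg\,d\nu$. By the
Hahn--Banach theorem, $k$ lies in its closure. By solidity, the approximating
sums may be taken below $k$. Since $[0,k]$ is weakly compact and $N^*$ is
weakly lower semicontinuous, $k$ is itself such a sum.
\end{proof}

\section{A probabilistic construction}\label{s:blocks}

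The following proposition is the core of the paper. It produces a set which
behaves, relative to a given partition, like a single $L_1$ summand in an
$\ell_\infty$-sum.

\begin{proposition}\label{p:block}
There is $\Lambda=\Lambda(C)$ with the following property. If
$\nu(\Omega_0)\ge1/2$ and $\cQ$ is a finite partition of $\Omega_0$, then
some non-null set $D\subset\Omega_0$ satisfies
\begin{equation}\label{eq:block}
N^*(D)\le\Lambda\nu(D),\qquad\sum_{Q\in\cQ}N(D\cap Q)\le\Lambda .
\end{equation}
\end{proposition}

We write down a list of candidates for $D$. If all of them fail, we thin out
the space at random, and then use random signs to build two families which
violate Lemma \ref{l:product}.

\begin{proof}
Fix the constants
\begin{gather*}
L=64C^2,\qquad M=2^{11}C^2L^2,\qquad n=M^2,\qquad m=128Ln,\\
\kappa=(64nL^2)^{-1},\qquad\theta=(256M^2m4^{m^2})^{-1},\qquad
\Lambda=(\kappa\theta)^{-1}.
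\end{gather*}

\emph{Step 1: the candidates.} Apply Lemma \ref{l:decomp} to $\cQ$, obtaining
$\cP_0$ and $\Omega_0^*$. Decompose $\one_{\Omega_0^*}=\sum_Bk_B$
accordingly, with $B\subset\cP_0$ and $\sum_BN^*(k_B)\le C$. For
$\omega\in\Omega_0^*$ let
$$
\cL(\omega)=\Big\{U\in\cP_0:\sum_{B\ni U}k_B(\omega)\ge\theta\Big\}.
$$
Since $\sum_{U\in B}N(U)\le L$ for each $B$,
\begin{equation}\label{eq:list}
\sum_{U\in\cL(\omega)}N(U)\le L/\theta .
\end{equation}

Apply Lemma \ref{l:decomp} again, to the partition of $\Omega_0^*$ generated
by $\cP_0$ and the function $\cL$. This gives a family $\cP$, whose members
we call \emph{cells}, and a set $\Omega^*$ with $\nu(\Omega^*)\ge3/8$. Each
cell $W$ lies in a member $\widehat W$ of $\cP_0$, and $\cL$ has a constant
value $\cL(W)$ on it. Decompose each $k_B\one_{\Omega^*}$ as
$\sum_Ak_{B,A}$. For $\sigma=(B,A)$, put $k_\sigma=k_{B,A}$,
$\rho_\sigma=N^*(k_\sigma)$ and $A_\sigma=\{W\in A:\widehat W\in B\}$. Then
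$k_\sigma$ is supported in $\bigcup A_\sigma$, and
\begin{equation}\label{eq:data}
\sum_\sigma k_\sigma=\one_{\Omega^*},\qquad\sum_\sigma\rho_\sigma\le L,
\qquad\sum_{W\in A_\sigma}N(W)\le L .
\end{equation}

For a cell $V$, define
$$
q_V=\sum_{\sigma:V\in A_\sigma}k_\sigma,\qquad
r_V=\sum_{\sigma:V\in A_\sigma}\rho_\sigma,\qquad
D_V=\{q_V\ge\theta\}\cap\bigcup\cL(V).
$$
Then $N^*(D_V)\le r_V/\theta$. By \eqref{eq:list},
$\sum_QN(D_V\cap Q)\le L/\theta\le\Lambda$. So if $\nu(D_V)>\kappa r_V$ for
some $V$, then $D=D_V$ satisfies \eqref{eq:block}. We assume that
$\nu(D_V)\le\kappa r_V$ for every $V$, and derive a contradiction. By
\eqref{eq:data}, this assumption gives
\begin{equation}\label{eq:small}
\sum_VN(V)\nu(D_V)\le\kappa L^2=\frac1{64n}.
\end{equation}

\emph{Step 2: a tournament.} Note that $q_V\le\sum_{B\ni\widehat V}k_B$.
Hence, if $q_V(\omega)\ge\theta$ for some $\omega\in W$, then
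$\widehat V\in\cL(W)$. In particular, since $q_V=1$ on $V\cap\Omega^*$, we
have $V\cap\Omega^*\subset D_V$.

We orient each pair of distinct cells so that every arc $W\to V$ satisfies
\begin{equation}\label{eq:arc}
q_V<\theta\quad\text{on }W\setminus D_V .
\end{equation}
This is possible. If $\widehat V\notin\cL(W)$, then $q_V<\theta$ on all of
$W$, and we choose $W\to V$. If $\widehat V\in\cL(W)$, then
$V\cap\{q_W\ge\theta\}\subset D_W$, and we choose $V\to W$.

\emph{Step 3: thinning.} Call a cell $W$ \emph{small} if $N(W)\le1/n$. By
\eqref{eq:small} and the inclusion $V\cap\Omega^*\subset D_V$, the other
cells contain a part of $\Omega^*$ of measure at most $1/64$. For a small
cell, let $\ell_W\le1$ be the power of $2$ with $nN(W)\le\ell_W<2nN(W)$.
Thus
\begin{equation}\label{eq:cell}
N(\ell_W^{-1}\one_W)\le1/n .
\end{equation}
Choose, independently and uniformly, a dyadic interval $I_W\subset[0,1)$ of
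length $\ell_W$ for each small cell. For $t\in[0,1)$ put
$$
\cT_t=\{W:t\in I_W\},\qquad f_t=\sum_{W\in\cT_t}\ell_W^{-1}\one_W,\qquad
Z_t=\bigcup_{\substack{W,V\in\cT_t\\ W\ne V}}W\cap D_V .
$$
On every small cell, $\int_0^1f_t\,dt=1$. By independence and
\eqref{eq:small},
\begin{equation}\label{eq:loss1}
\expe\int_0^1\int_{Z_t}f_t\,d\nu\,dt
\le\sum_{V\text{ small}}\ell_V\nu(D_V)\le\frac1{32}.
\end{equation}

Enumerate the small cells so that $\ell_W$ is non-increasing. Let
$A'_\sigma$ consist of the small cells $W\in A_\sigma$ for which fewer than
$m$ earlier cells $V\in A_\sigma$ satisfy $I_V\supset I_W$. Dyadic intervals
with a common point are nested, so
\begin{equation}\label{eq:m}
|A'_\sigma\cap\cT_t|\le m\qquad\text{for all $\sigma$ and $t$}.
\end{equation}
For a given $W$, the expected number of such earlier cells is at most $2nL$,
by \eqref{eq:data}. So a small cell of $A_\sigma$ is omitted from
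$A'_\sigma$ with probability at most $2nL/m=1/64$. Combining this with
\eqref{eq:loss1}, we can fix the intervals so that
\begin{equation}\label{eq:left}
\sum_\sigma\int k_\sigma\one_{A'_\sigma}\,d\nu
-\int_0^1\int_{Z_t}f_t\,d\nu\,dt
\ge\frac38-\frac1{64}-\frac1{64}-\frac1{32}=\frac5{16}.
\end{equation}

By \eqref{eq:cell} and \eqref{eq:m},
$N(f_t\one_{A'_\sigma})\le\gamma:=128L$. Apply Lemma \ref{l:product} to the
weight $\one$ and the families $\{f_t\}$ and $\{\one_{A'_\sigma}\}$, with
$a=16LC\sqrt\gamma$. We obtain a partition $\Omega=\Omega_1\cup\Omega_2$ with
$$
N(f_t\one_{\Omega_1})\le16LC^2\gamma=M,\qquad
N(\one_{A'_\sigma}\one_{\Omega_2})\le\frac1{16L}
$$
for all $t$ and $\sigma$. The second bound shows that restricting the first
term of \eqref{eq:left} to $\Omega_1$ costs at most $1/16$. By averaging, we
can therefore fix $t$ so that, with
$$
f=f_t\one_{\Omega_1},\qquad S_\sigma=A'_\sigma\cap\cT_t,\qquad
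g_\sigma=k_\sigma\one_{S_\sigma}\one_{\Omega\setminus Z_t},
$$
we have
\begin{equation}\label{eq:mass}
N(f)\le M,\qquad|S_\sigma|\le m,\qquad
\sum_\sigma\int g_\sigma f\,d\nu\ge\frac14 .
\end{equation}

\emph{Step 4: random signs.} For $W\in S_\sigma$, let
$O_\sigma(W)=\{V\in S_\sigma:W\to V\}$. This set is empty for at most one
$W\in S_\sigma$. Redefine $g_\sigma$ to be $0$ on that cell. By
\eqref{eq:data} and \eqref{eq:cell}, the sum in \eqref{eq:mass} decreases by
at most $L/n\le1/16$, so it remains at least $3/16$. By \eqref{eq:arc} and
the definition of $Z_t$,
\begin{equation}\label{eq:spread}
\omega\in W,\quad g_\sigma(\omega)>0,\quad V\in O_\sigma(W)
\quad\Longrightarrow\quad q_V(\omega)<\theta .
\end{equation}

Give the arcs of the tournament independent random signs. Call $\sigma$
\emph{coherent} if, for each $W\in S_\sigma$, all the arcs from $W$ to
$O_\sigma(W)$ have the same sign. This event has probability
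$\pi_\sigma\ge2^{-m^2}$. For coherent $\sigma$, let $S_\sigma^+$ and
$S_\sigma^-$ consist of the cells with $O_\sigma(W)\neq\emptyset$ for which
the common sign is $+$ and $-$, respectively. Define random functions
$$
H^\pm=\sum_{\sigma\text{ coherent}}\pi_\sigma^{-1}g_\sigma\one_{S_\sigma^\pm}.
$$
We estimate $\expe\int(H^+\wedge H^-)f\,d\nu$ from both sides.

For the lower bound, note that $\expe(H^++H^-)=\sum_\sigma g_\sigma$. Fix
$\omega\in W$, and expand $\expe(H^+(\omega)-H^-(\omega))^2$ as a sum over
pairs $(\sigma,\sigma')$. Suppose $O_\sigma(W)\cap S_{\sigma'}=\emptyset$.
Reversing the signs of all arcs from $W$ to $O_\sigma(W)$ changes the sign of
the contribution of $\sigma$ at $\omega$, and leaves that of $\sigma'$
unchanged. So this pair contributes $0$. Any other pair contributes at most
$4^{m^2}g_\sigma(\omega)k_{\sigma'}(\omega)$. By \eqref{eq:spread},
$$
\expe(H^+(\omega)-H^-(\omega))^2
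\le4^{m^2}\sum_{\sigma:\,g_\sigma(\omega)>0}g_\sigma(\omega)
\sum_{V\in O_\sigma(W)}q_V(\omega)
\le4^{m^2}m\theta=\frac1{(16M)^2}.
$$
Since $\int f\,d\nu\le N(f)\le M$, we conclude that
\begin{equation}\label{eq:lower}
\expe\int(H^+\wedge H^-)f\,d\nu
\ge\frac12\Big(\frac3{16}-\frac1{16}\Big)=\frac1{16}.
\end{equation}

For the upper bound, fix the signs. If $\sigma$ and $\sigma'$ are coherent,
then $S_\sigma^+\cap S_{\sigma'}^-$ contains at most one cell, because an arc
between two of its cells would carry both signs. Hence
$N(f\one_{S_\sigma^+}\one_{S_{\sigma'}^-})\le1/n$. Lemma \ref{l:product},
with $a=1$, gives a partition $\Omega=\Omega_+\cup\Omega_-$ such that
$N(f\one_{S_\sigma^\pm}\one_{\Omega_\pm})\le C\sqrt{M/n}$ for all coherent
$\sigma$. Therefore
$$
\int(H^+\wedge H^-)f\,d\nu
\le\int_{\Omega_+}H^+f\,d\nu+\int_{\Omega_-}H^-f\,d\nu
\le2C\sqrt{M/n}\sum_{\sigma\text{ coherent}}\frac{\rho_\sigma}{\pi_\sigma}.
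$$
The expectation of the right hand side is at most
$2CL/\sqrt M=2^{-9/2}<1/16$. This contradicts \eqref{eq:lower}.
\end{proof}

\section{From stability to injectivity}\label{s:ext}

One more cut makes the sets of Proposition \ref{p:block} add up as in an
$\ell_\infty$-sum.

\begin{proposition}\label{p:partition}
Let $\mathcal K$ be a finite set of functions $k\ge0$ with $N^*(k)\le1$.
There are finitely many disjoint sets $G_i$ such that
$\sum_i\nu(G_i)\ge1/8$ and
$$
\sum_iN^*(G_i)\,\|k\one_{G_i}\|_\infty\le32C^2\Lambda^3
\qquad(k\in\mathcal K).
$$
\end{proposition}

\begin{proof}
Choose a set $\Omega_0$ with $\nu(\Omega_0)\ge3/4$, and a finite partition
$\cQ$ of it, so that each $k\in\mathcal K$ oscillates by at most $1$ on each
member of $\cQ$. Let $\tilde k$ be constant on the members of $\cQ$, satisfy
$k\le\tilde k\le k+1$ on $\Omega_0$, and vanish elsewhere. Then
$N^*(\tilde k)\le2$.

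By Proposition \ref{p:block}, a maximal disjoint family of non-null subsets
of $\Omega_0$ satisfying \eqref{eq:block} leaves a remainder of measure less
than $1/2$. So there is a finite such family $(D_i)$ with
$\sum\nu(D_i)\ge1/4$. Apply Lemma \ref{l:prune} to it, with all thresholds
equal to $1/(4C\Lambda)$, and put $D_i'=D_i\cap\Omega^*$. Then
$$
\nu(D_i\setminus D_i')\le N^*(D_i)N(D_i\setminus D_i')\le\nu(D_i)/4 .
$$
Moreover, $N(\sum g_i)\le4C^2\Lambda\max N(g_i)$ whenever each $g_i$ is
supported in $D_i'$. By duality,
\begin{equation}\label{eq:sum}
\sum_iN^*(\tilde k\one_{D_i'})\le8C^2\Lambda .
\end{equation}

Let $G_i$ be the union of those non-null sets $D_i'\cap Q$, $Q\in\cQ$, for
which
$$
\nu(D_i'\cap Q)\ge\frac{\nu(D_i)N(D_i\cap Q)}{4\Lambda}.
$$
By \eqref{eq:block}, $\nu(D_i'\setminus G_i)\le\nu(D_i)/4$. Thus
$\sum\nu(G_i)\ge1/8$. If $\tilde k$ has the value $s$ on one of the retained
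sets, then
$$
s\,\nu(D_i'\cap Q)\le N^*(\tilde k\one_{D_i'})N(D_i\cap Q),
$$
so $s\,\nu(D_i)\le4\Lambda N^*(\tilde k\one_{D_i'})$. Since
$N^*(G_i)\le\Lambda\nu(D_i)$, we obtain
$$
N^*(G_i)\|k\one_{G_i}\|_\infty\le4\Lambda^2N^*(\tilde k\one_{D_i'}).
$$
Sum over $i$ and use \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
$(1)\Rightarrow(2)$ is Theorem \ref{t:inj} for $F^{**}$, and
$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(4)$. Suppose $T_j:E_j\to F$ witnesses the failure of (4) for
$\vr=1/j$. Composing $T_j$ with the coordinate projections of
$E=(\bigoplus E_j)_{c_0}$ shows that (3) fails for $E$.

$(4)\Rightarrow(1)$. Let $C=\lceil6/\vr\rceil$ and $c_1=32C^2\Lambda^3$, and
represent $F^{**}$ as in (C). Let $Y_0$ be a closed sublattice of $Y$, and
$T:Y_0\to F^{**}$ a positive contraction.

Fix a finite set $\Phi\subset\ball(F^*)_+$, and let $\mathcal I$ be the ideal
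it generates in the K\"othe dual of $F^{**}$. Let $\mathcal H$ be the set of
$h\in L_\infty(\mu)$, $0\le h\le1$, for which there is a positive bilinear
form $\beta$ on $Y\times\mathcal I$ with
\begin{align*}
\beta(z,\varphi)&=\int h\varphi\,Tz\,d\mu
&&(z\in Y_0,\ \varphi\in\mathcal I),\\
\beta(z,\varphi)&\le c_1\|z\| &&(z\in Y_+,\ \varphi\in\Phi).
\end{align*}
These forms are pointwise bounded, so $\mathcal H$ is weak$^*$ compact. It is
also convex.

We claim that, for each probability density $y$, some $h\in\mathcal H$
satisfies $\int hy\,d\mu\ge1/8$. Define $f,\psi,\nu$ and $N$ as in
Proposition \ref{p:sep}. Apply Proposition \ref{p:partition} to
$\mathcal K=\{\varphi/\psi:\varphi\in\Phi\}$. For $x\in F^{**}$, monotone
convergence gives
$$
\int_{G_i}|x|\psi\,d\mu=\int_{G_i}\frac{|x|}f\,d\nu\le N^*(G_i)\|x\|.
$$
By (A), the operator $z\mapsto\one_{G_i}Tz$ has a positive extension
$T_i:Y\to L_1(G_i,\psi\,d\mu)$ of norm at most $N^*(G_i)$. Put
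$\beta(z,\varphi)=\sum_i\int_{G_i}\varphi\,T_iz\,d\mu$. For $z\ge0$ and
$\varphi\in\Phi$,
$$
\beta(z,\varphi)\le\sum_i\|(\varphi/\psi)\one_{G_i}\|_\infty N^*(G_i)\|z\|
\le c_1\|z\|.
$$
So $h=\sum\one_{G_i}$ belongs to $\mathcal H$, which proves the claim.

By the minimax theorem, some $h\in\mathcal H$ satisfies $h\ge1/8$ almost
everywhere. If $\beta$ is a corresponding form, let
$\beta_\Phi(z,\varphi)=\beta(z,\varphi/h)$. Then
$\beta_\Phi(z,\varphi)=\langle Tz,\varphi\rangle$ for $z\in Y_0$, and
$\beta_\Phi(z,\varphi)\le8c_1\|z\|$ for $z\in Y_+$ and $\varphi\in\Phi$. Take
the limit along an ultrafilter containing the tails of the directed set of
all $\Phi$. The result is a positive bilinear form on $Y\times F^*$ of norm
at most $8c_1$. It defines a positive operator $Y\to F^{**}$ which extends
$T$. So $F^{**}$ is $256C^2\Lambda^3$-injective. By the choice of $\Lambda$,
this constant is at most $\exp(A\vr^{-A})$.

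Finally, suppose $F$ is the range of a positive projection on $F^{**}$. Then
(1) implies that $F$ is injective. By Theorem \ref{t:inj}, this implies (2)
with $F$ in place of $F^{**}$, and hence also (3) and (4) in that form. Each
of these implies the original condition (4).
\end{proof}

\section{Non-positive operators and counterexamples}\label{s:counter}

We turn to Theorem \ref{t:AM}, beginning with its positive part.

\begin{proposition}\label{p:CK}
If $C(K)$ is Dedekind complete, then every $\vr$-DP operator from a Banach
lattice $E$ into $C(K)$ is within $8\vr$ of a DP operator $E\to C(K)$.
\end{proposition}

\begin{proof}
Let $\varphi\in E^*$ be $\vr$-DP. Since
$|\varphi|(x)=\sup_{|x'|\le x}|\varphi(x')|$ for $x\ge0$, the functional
$|\varphi|$ is $\vr$-DP as well. Theorem \ref{t:inj} gives a lattice
homomorphism $a_0\le|\varphi|$ with $\||\varphi|-a_0\|\le8\vr$. The band
generated by $a_0$ in $E^*$ has dimension at most one. So the component $a$
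of $\varphi$ in this band is DP, and $|\varphi-a|\le|\varphi|-a_0$.

Now let $T:E\to C(K)$ be $\vr$-DP. Consider the pairs $(t,a)\in K\times E^*$
such that $a$ is DP and $\|a-T^*\delta_t\|\le8\vr$. They form a compact set
for the weak$^*$ topology, and we have just seen that it projects onto $K$.
Since $K$ is extremally disconnected, this projection has a continuous
section $t\mapsto(t,a_t)$, by Gleason's theorem \cite{Gl}. Put
$(Sx)(t)=a_t(x)$.
\end{proof}

Two lemmas are needed for the converse.

\begin{lemma}\label{l:l1}
Suppose $F^{**}$ is injective and $F$ is not lattice isomorphic to an
AM-space. Then there is $b$ such that, for each $d$, there are a lattice
homomorphism $J:\ell_1^d\to F$ with $\|J\|\le b$ and
$\varphi\in\ball(F^*)_+$ with $\varphi(Je_i)=1$ for all $i$.
\end{lemma}

\begin{proof}
Let $P:\LL(F^{**})\to F^{**}$ be a positive projection of norm $\lambda$.
There are finite disjoint families $(x_i)$ in $\ball(F)_+$ for which
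$\|\sum x_i\|$ is arbitrarily large (see \cite[Section 2.1]{MN}). Let $X_i$
be the band generated by $x_i$ in $F^{**}$. Let $h_i$ be the projection of
$\LL(F^{**})$ onto the coordinates $\xi$ with $\|\xi|_{X_i}\|\ge1/(2\lambda)$.
The central operator $I-\tilde h_i$ has norm at most $1/2$ on $X_i$, so
$x_i\le2Ph_ix_i$. If no coordinate occurs in more than $d$ of the $h_i$, it
follows that $\|\sum x_i\|\le2\lambda d$.

Hence, for each $d$, one functional $\xi$ has norm at least $1/(2\lambda)$ on
$d$ disjoint bands. Thus $F^{**}$ contains the lattices $\ell_1^d$ uniformly,
and by (B) so does $F$. Norming the sum of the basis vectors of such a copy
by a positive functional, and rescaling them after passing to a proportional
subset, we obtain $J$ and $\varphi$.
\end{proof}

\begin{lemma}\label{l:example}
For all integers $r\ge2$ and $m\ge1$, there are a finite probability space
and a $(5/r)$-DP contraction $T:\ell_1^m\to L_1$ with $\|Te_j\|_1=1$ and
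$|Te_j|\le r^{3r}$ for all $j$.
\end{lemma}

\begin{proof}
Choose $k\in\{1,\dots,r\}$ uniformly, and put $\delta_k=r^{-3k}$. Given $k$,
let the variables $Te_j$ be independent and symmetric, with
$|Te_j|=1/\delta_k$ with probability $\delta_k$ and $Te_j=0$ otherwise.

Let $x,y\in\ball(\ell_1^m)$ be disjoint, and condition on $k$. Write
$x=x'+x''+x'''$, according as $|x_j|$ lies in $(r\delta_k,\infty)$, in
$(\delta_k/r^2,r\delta_k]$, or in $[0,\delta_k/r^2]$. Do the same for $y$.
The variable $Ty'$ is non-zero with probability at most $1/r$, and is
independent of $Tx'$. So $\expe(|Tx'|\wedge|Ty'|)\le1/r$. Computing
variances, $\expe|Tx'''|\le1/r$ and $\expe|Ty'''|\le1/r$. Thus the
conditional expectation of $|Tx|\wedge|Ty|$ is at most
$3/r+\|x''\|_1+\|y''\|_1$. The middle intervals are disjoint for different
$k$, so averaging over $k$ gives the bound $5/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AM}]
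The bidual of an AM-space is a Dedekind complete $C(K)$ space, so
$(1)\Rightarrow(2)$ follows from Proposition \ref{p:CK}. The implication
$(2)\Rightarrow(3)$ is clear.

Suppose that (3) holds and (1) fails. By Theorem \ref{t:main}, $F^{**}$ is
injective. Take $T$ from Lemma \ref{l:example} with $m=2r^{3r}$, identify its
range space with some $\ell_1^d$, and take $J$ and $\varphi$ from Lemma
\ref{l:l1}. Then $JT/b$ is a $(5/r)$-DP contraction.

Let $S:\ell_1^m\to F^{**}$ be DP. Map $F^{**}$ into the AL-space determined
by $\varphi$. There, $J$ becomes an isometry, the vectors $Se_j$ remain
disjoint, and $|JTe_j|\le r^{3r}J\one$. For some $j$, the component of
$J\one$ in the band generated by $Se_j$ has norm at most $1/m$. Hence
$\|JTe_j-Se_j\|\ge1/2$. So $JT/b$ is at distance at least $1/(2b)$ from every
DP operator. Composing with the coordinate projection $\ell_1\to\ell_1^m$ and
letting $r\to\infty$, we contradict (3) for $E=\ell_1$.
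\end{proof}

\begin{remark}\label{r:bidual}
In both theorems the approximating operator may have to leave $F$, even for
$F=c$. Identify $c$ with $C(K)$, where $K$ is the one-point compactification
of the union of two sequences $(s_n)$ and $(t_n)$. Let $E$ be the AM-space of
all quadruples $(u,v,\alpha,\beta)\in c\oplus c\oplus\mathbb R^2$ with
$\lim u_n=\vr\alpha$ and $\lim v_n=\vr\beta$, with the supremum norm. For
$x=(u,v,\alpha,\beta)$ put
$$
Tx(s_n)=u_n+\vr\beta,\qquad Tx(t_n)=v_n+\vr\alpha .
$$
Then $T:E\to C(K)$ is positive and $\vr$-DP, and $\|T\|\le1+\vr$. Suppose
$S:E\to C(K)$ is DP and $\|T-S\|\le1/2$. Testing on the unit vectors shows
that $Sx(s_n)=a_nu_n$ and $Sx(t_n)=b_nv_n$, with $a_n,b_n\ge1/2$. But then
$S(\vr\one,0,1,0)$ is not continuous on $K$.
\end{remark}

\end{document}
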